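# Sharp truncation thresholds for the Edgeworth expansion of power-law shot noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Járai bounded the relative error of the tilted Edgeworth expansion of order $k$ for power-law shot noise outside a ball of radius $r$. In the lower tail he needed $r^{d/2}\ge k$, and he asked for the optimal condition. We show that $r^{d/2}\ge C\sqrt k$ suffices and that this order is optimal. We locate the threshold in $k$, with its exact constant, in the lower tail and in the far upper tail. Our error bound has the best possible geometric rate and holds for a general class of path-loss functions. In the upper tail we identify an oscillating term that the Edgeworth series misses, and we give a corrected expansion valid for every order.

## 1. Setting and previous results

Let $X$ be infinitely divisible, with no Gaussian part and Lévy measure $h(u)\,du/u$ on $(0,1]$. Assume that, for some $M\ge1$ and $0<\beta_1\le\beta_2<2$,

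$$h(1)\ge1,\qquad M^{-1}(v/u)^{\beta_1}\le \frac{h(u)}{h(v)}\le M(v/u)^{\beta_2}\quad(0<u\le v\le1).\tag{H}$$

Unless indicated otherwise, $c$, $C$ and implied constants depend only on $M,\beta_1,\beta_2$. They may change from line to line.

**The power law.** Let $R_1<R_2<\dots$ be the distances from the origin of the points of a homogeneous Poisson process in $\mathbb R^d$. Let $\Lambda(r)$ be the mean number of points within distance $r$. For $\gamma>d$ put

$$\alpha=d/\gamma,\qquad \overline S^{(r)}=\sum_{R_i>r}R_i^{-\gamma},\qquad X=r^\gamma\overline S^{(r)}.$$

Then $h(u)=tu^{-\alpha}$ with $t=\alpha\Lambda(r)$. In the normalisation of [J], $t=(2-\alpha)\rho^2$, where $\rho=r^{d/2}\ge1$.

**General path loss.** Let $\psi>0$ be $C^1$, with $d/2<\gamma_1\le -R\psi'(R)/\psi(R)\le\gamma_2$ for large $R$. Take $X=\sum_{R_i>r}\psi(R_i)/\psi(r)$, compensated if the sum diverges. At $u=\psi(R)/\psi(r)$ we have $h(u)=d\cdot\Lambda(R)/|R\psi'(R)/\psi(R)|$. So (H) holds for all large $r$, with $M=\gamma_2/\gamma_1$, $\beta_1=d/\gamma_2$ and $\beta_2=d/\gamma_1$. This includes $\psi(R)=R^{-\gamma}\mathcal L(R)$ with $R\mathcal L'(R)/\mathcal L(R)\to0$, the smooth case of an extension proposed in [J].

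### The expansion

The function $K(z)=\log\mathbf Ee^{zX}$ is entire, and $X$ has a continuous density $f$ by (11) below. For $\theta\in\mathbb R$ put

$$x=K'(\theta),\qquad G(z)=K(z)-K(\theta)-x(z-\theta),\qquad F=\sqrt{2\pi K''(\theta)}\,e^{\theta x-K(\theta)}f(x).$$

Thus $F$ is the ratio of the density to its saddlepoint approximation. For the power law, $x$ ranges over all of $(0,\infty)$.

The Edgeworth terms are $a_0=1$ and

$$a_n(z)=\sum_{l=1}^{2n}\frac{(-1)^{n+l}(2n+2l-1)!!}{l!\,K''(z)^{n+l}}\sum_{\substack{j_1,\dots,j_l\ge3\\ j_1+\dots+j_l=2n+2l}}\ \prod_{i=1}^l\frac{K^{(j_i)}(z)}{j_i!}.\tag{1}$$

Let $E_N(z)=\sum_{n<N}a_n(z)$. We omit the argument when $z=\theta$. Finally, put

$$b=\max(1,-\theta),\qquad p=\max(1,\theta),\qquad m=b^2K''(\theta).$$

### What was known

In the notation of [J], $\theta=\xi/\rho$ and $K^{(j)}(\theta)=\rho^2\tilde\kappa_j$ for $j\ge2$. The relative error of order $k$ is

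$$\varepsilon_k=F/E_N-1,\qquad N=\lfloor k/2\rfloor+1.$$

Also $m=\rho^2\tilde\kappa_2$ for $\theta\ge0$, and $m\asymp\rho^2b^\alpha\asymp\rho^2\tilde\kappa_2^{\,1-2/(2-\alpha)}$ for $\theta\le0$. The main theorem of [J] therefore reads as follows.

**Theorem (Járai).** *For the power law there are constants $C_2,C_3,C_4$ such that*

$$|\varepsilon_k|\le C_2C_3^k\,k^{k/2}\,m^{-(k+1)/2}\tag{J}$$

*if $\theta\ge0$ and $\rho\ge C_4\sqrt k$, or if $\theta\le0$ and $\rho\ge\max(C_4\sqrt k,\,k)$.*

Remark 2 of [J] leaves open the optimal condition for (J). To my knowledge, (J) is the best previous bound for these laws with explicit dependence on the order.

For broader classes of Lévy processes, the leading asymptotic $F\to1$ is proved in various regimes by Knopova and Kulik [KK] and by Grzywny, Leżaj and Trojan [GLT, Theorem 3.3]. Ascione, Savov and Toaldo [AST] give a rate for this leading term in the lower tail.

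## 2. New results

Let $Z(w)=w/\sqrt{K''(\theta)}+\cdots$ be the power series solving $G(\theta+Z(w))=w^2/2$. Define $A$ by letting $\sqrt{2A}$ be its radius of convergence, and put

$$T_N=N^3\,\Gamma(N+\tfrac12)\,A^{-N}.$$

Stirling's formula gives

$$\Big(\frac N{eA}\Big)^N\le T_N\le CN^3\Big(\frac N{eA}\Big)^N.\tag{2}$$

**Theorem 1 (all orders).** *Assume (H). For every $\theta\in\mathbb R$ we have $A\asymp m$, and the following hold.*

(a) *For every $N\ge1$,*
$$|F-E_N|\le CT_N+Ce^{-cm/p^2}.$$

(b) *If $N=1$ or $N\le cm/(p^2\log 2p)$, then $|F/E_N-1|\le CT_N\le(CN/m)^N$.*

(c) *If $\theta\le1$, then $|F-E_N|\le(CN/m)^N$ for every $N\ge1$. For each $\eta\in(0,1)$, the same bound holds for $|F/E_N-1|$ when $N\le(e-\eta)A$ and $A\ge A_0(\eta)$.*

We shall see that $m/(p^2\log2p)\ge c\,h(1)$. Hence (b) gives (J) **in both tails whenever $\rho\ge C\sqrt k$**. At a fixed $\theta<0$, Járai's bound is at best $e^{-O(\rho\log\rho)}$, whereas Theorem 1 gives $e^{-c\rho^2}$.

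The remaining theorems concern the power law. There $A$ and $m$ are proportional to $t$, and $a_n$ is proportional to $t^{-n}$.

**Theorem 2 (exact rate and lower-tail threshold).**

(a) *For every $\theta$, $A=|G(z)|$ for some nonreal solution $z$ of $K'(z)=x$.*

(b) *For every $\theta$ outside a countable set,*
$$0<\limsup_{n\to\infty}\frac{|a_n|A^n}{\Gamma(n)}<\infty.$$
*For each such $\theta$ and each $\eta>0$, there are infinitely many $N$ such that $E_N=0<F$ for some $t$ with $N\le(e+\eta)A$.*

(c) *As $\theta\to\pm\infty$, $A/m\to L_\pm$, where*
$$L_+=2\pi,\qquad L_-=\min_{s\ge0}\frac{|(is)^\alpha-\alpha is-(1-\alpha)|}{\alpha(1-\alpha)}.$$

For fixed $\theta$ and $N$, Theorem 1(a) gives $A^N(F-E_N)\to A^Na_N$ as $t\to\infty$. So Theorem 2(b) shows that $A$ cannot be replaced by $(1+\eta)A$ in $T_N$. Along a subsequence, $T_N$ is sharp up to a factor $O(N^{7/2})$.

Theorems 1(c) and 2(b) answer Járai's question. In the lower tail, (J) holds for all large $k\le(2e-\eta)A$. It fails, whatever the constants, for arbitrarily large $k\le(2e+\eta)A$. In particular, no condition $\rho\ge\phi(k)$ with $\phi(k)=o(\sqrt k)$ suffices. For $d=2$, $\gamma=4$ one finds $L_-=1$, so the threshold in the far lower tail is $k\sim2em$.

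**Theorem 3 (upper tail).** *There are $\epsilon_0,\theta_0>0$ such that the following hold for all $t\ge1$ and $\theta\ge\theta_0$. For $|j|\le J=\lfloor\epsilon_0\theta\rfloor$, the equation $K'(z)=x$ has a solution $z_j=\theta+2\pi ij+O(|j|/\theta)$, and:*

(a) *For every $N\ge1$,*
$$\Big|F-\sum_{|j|\le J}e^{G(z_j)}\sqrt{\frac{K''(\theta)}{K''(z_j)}}\;E_N(z_j)\Big|\le\Big(\frac{CN}m\Big)^N.$$

(b) *Write $G(z_1)=-B-i\Psi$. Then $B=2\pi^2m\theta^{-2}(1+O(1/\theta))$ and $\Psi=2\pi m(1+O(1/\theta))$. For every $N\ge1$,*
$$F-E_N=2e^{-B}\big(\cos\Psi+O(1/\theta)\big)+O(T_N).$$

(c) *Let $k_*=2\pi^2m/(\theta^2\log\theta)$ and $\eta\in(0,1)$. For all large $\theta$, (J) holds for $k\le(1-\eta)k_*$. Conversely, given any $C_2,C_3$, there is $c_*>0$ such that, for all large $\theta$ with $|\cos\Psi|\ge\frac12$, (J) fails for every $k\in[(1+\eta)k_*,c_*m]$.*

For each fixed $r$, the condition $|\cos\Psi|\ge\frac12$ holds for arbitrarily large $\theta$, because $\Psi$ is continuous and unbounded.

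At fixed $r$ and as $x\to\infty$, Járai's theorem gives an error that is a negative power of $x$. Part (b) gives $\exp(-(2\pi^2+o(1))x/\log^2x)$, and the corrected expansion (a) gives $e^{-cx}$.

### The conditional law of the nearest points

Let $S=\overline S^{(0)}$. The density of $(R_1,\dots,R_\ell)$ given $S=s$ is

$$\pi_s(r_1,\dots,r_\ell)=\frac{f_{R_1,\dots,R_\ell}(r_1,\dots,r_\ell)}{f_S(s)}\,f_{\overline S^{(r_\ell)}}\Big(s-\sum_{i\le\ell} r_i^{-\gamma}\Big).$$

Fix $\nu\in(0,1)$. Following [J], define $\hat\pi_s$ by replacing $F$ with $E_N$ in the last factor when its argument is positive and $\Lambda(r_\ell)>\nu\ell$. Put $\hat\pi_s=0$ otherwise.

Theorem 2 of [J] gives the error $Ce^{-c\sqrt\ell\log\ell}$ for the distribution function of $R_1$. We obtain an exponential rate for the whole joint density.

**Theorem 4.** *There are $\epsilon,c,C>0$, depending on $\alpha$ and $\nu$, such that for $N=\lceil\epsilon\ell\rceil$ and all large $\ell$,*
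$$\sup_{s>0}\|\pi_s-\hat\pi_s\|_{L^1}\le Ce^{-c\ell}.$$

**Sources of the method.** Reducing the phase to $w^2/2$ is the classical saddle-point method. The principle that neighbouring saddles govern the late terms is due to Dingle [D] and to Berry and Howls [BH]. Complex saddles like our $z_j$ occur in the work of Hildebrand and Tenenbaum on Dickman-type functions [HT]. The uniformity of our sharp rate comes from the fact that $Z$ is automatically univalent.

## 3. One saddle point

In this section $\Phi$ is entire and not quadratic, with $\Phi(0)=\Phi'(0)=0$ and $\Phi''(0)=\sigma^2\ne0$. Let $Z(w)=w/\sigma+\cdots$ solve $\Phi(Z(w))=w^2/2$. Define $A$ and $T_N$ as before, and define $a_n$ and $E_N$ by (1) with $\Phi^{(j)}(0)$ in place of $K^{(j)}(z)$. All constants in this section are absolute. Write

$$g(w)=\sigma Z'(w)=\sum_{j\ge0}g_jw^j,\qquad \Phi(\zeta)=\tfrac12\sigma^2\zeta^2(1+P(\zeta)).$$

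Near $0$, the map $Z$ is the inverse of $W(\zeta)=\sigma\zeta\sqrt{1+P(\zeta)}$.

**Lemma 5.** *The map $Z$ is univalent on $|w|^2<2A$, and $A<\infty$. Moreover,*

$$|g_j|\le(j+1)^2(2A)^{-j/2},\qquad a_n=(-1)^n(2n-1)!!\,g_{2n}.\tag{3}$$

*In particular, $|a_n|\le CT_n$ for $n\ge1$, and $A\,|\Phi'''(0)|^2\le72|\sigma|^6$.*

*Proof.* Suppose $Z(w_1)=Z(w_2)$ with $w_1\ne w_2$. Then $w_2=-w_1\ne0$. Since $\Phi'(Z(w_1))Z'(w_1)=w_1\neq0$, the function $\Phi$ is injective near $Z(w_1)$. Hence $Z(w)=Z(-w)$ near $w_1$, and so everywhere. This contradicts $Z'(0)\ne0$.

So $Z$ is univalent. A univalent entire function is affine, and $\Phi$ is not quadratic, so $A<\infty$.

De Branges' theorem [dB] states that a univalent function $w+\sum_{n\ge2} c_nw^n$ on the unit disc has $|c_n|\le n$. Applied to $\sigma Z(\sqrt{2A}\,w)/\sqrt{2A}$, it gives the bound on $g_j$.

Lagrange inversion gives $g_j=\sigma^{-j}[\zeta^j](1+P)^{-(j+1)/2}$. We have

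$$P=\frac2{\sigma^2}\sum_{j\ge3}\frac{\Phi^{(j)}(0)}{j!}\zeta^{j-2},\qquad 2^l\binom{-n-1/2}{l}=\frac{(-1)^l(2n+2l-1)!!}{l!\,(2n-1)!!}.$$

The binomial series now gives the formula for $a_n$. Finally, $g_1=-\Phi'''(0)/(3\sigma^3)$ and $|g_1|\le4/\sqrt{2A}$, which gives the last claim. ∎

**Lemma 6.** *Suppose $|\arg\sigma|\le1/20$, and $|\Phi''(\zeta)/\sigma^2-1|\le1/10$ for $|\zeta|\le3\delta$. Put $q=|\sigma|\delta$. Then $A\ge3q^2$, and for every $N\ge1$,*

$$\Big|\frac\sigma{\sqrt{2\pi}}\int_{-\delta}^\delta e^{\Phi(i\tau)}d\tau-E_N\Big|\le CT_N+Ce^{-q^2/5}.\tag{4}$$

*Proof.* On $|\zeta|\le3\delta$, Taylor's formula gives $|P|\le1/10$, so $|W(\zeta)-\sigma\zeta|\le|\sigma\zeta|/10$. By Rouché's theorem, $W$ takes each value $w$ with $|w|<2.7q$ exactly once in this disc. Hence $\sqrt{2A}\ge2.7q$.

Substituting $w=W(i\tau)$ turns the integral term in (4) into

$$\frac1{i\sqrt{2\pi}}\int_{w_-}^{w_+}e^{w^2/2}g(w)\,dw,\qquad |w_\pm\mp iq|\le q/5.$$

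The path lies in the disc $|w|\le1.1q\le\frac12\sqrt{2A}$, where $|g|\le12$ by (3). Deform it to the polygon with vertices $w_-,-iq,iq,w_+$. On the two short sides $\operatorname{Re}w^2\le-q^2/2$, so they contribute $O(qe^{-q^2/4})=O(e^{-q^2/5})$.

The middle side contributes $\mathbf E[g(iV);|V|\le q]$, where $V$ is standard normal. The odd powers of $V$ cancel, and $a_n=\mathbf E[g_{2n}(iV)^{2n}]$. Put $U=V^2/(2A)$. By (3), this contribution differs from $E_N$ by at most

$$\mathbf E\Big[\sum_{n\ge N}(2n+1)^2U^n;\ |V|\le q\Big]+\mathbf E\Big[\sum_{n<N}(2n+1)^2U^n;\ |V|>q\Big].\tag{5}$$

In the first expectation $U\le1/4$, so the sum is at most $CN^2U^N$. The second sum is at most $C+4N^3(U^N+\mathbf 1_{U>1/2})$. Since $\mathbf EU^N=\Gamma(N+\frac12)/(\sqrt\pi A^N)$, the quantity (5) is at most

$$C\big(T_N+e^{-q^2/2}+N^3e^{-A/2}\big).$$

If $N\le eA$, then $N^3e^{-A/2}\le Ce^{-A/4}\le Ce^{-q^2/2}$. If $N>eA$, then $N^3\le T_N$, because $\Gamma(N+\frac12)\ge(N/e)^N$. ∎

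## 4. Proof of Theorem 1

**Cumulants.** For $j\ge2$ we have $K^{(j)}(z)=\int_0^1u^{j-1}e^{zu}h(u)\,du$. We claim that

$$m\asymp b^3K'''(\theta)\asymp h(1/b)\,e^p/p,\tag{6}$$

$$|K'''(\theta+\zeta)|\le CK''(\theta)/b\qquad(|\zeta|\le b/2).\tag{7}$$

First let $\theta\le1$. Substituting $u=s/b$ gives

$$b^jK^{(j)}(\theta)=\int_0^bs^{j-1}e^{\theta s/b}h(s/b)\,ds.$$

On this range $e^{\theta s/b}\asymp e^{-s}$. By (H), the ratio $h(s/b)/h(1/b)$ is at most $M\max(1,s^{-\beta_2})$, and it is at least $1/M$ for $s\le1$. This proves (6). Inserting a factor $e^{s/2}$ in the integral proves (7).

Now let $\theta\ge1$ and $j\in\{2,3\}$. The interval $[\frac12,1]$ contributes an amount comparable to $h(1)e^\theta/\theta$ to $K^{(j)}(\theta)$. The rest contributes $O(h(1)e^{\theta/2})$. This proves (6). Also $|K'''(\theta+\zeta)|\le e^{1/2}K''(\theta)$, which is (7).

Since $h(1/b)\ge h(1)/M$, it follows from (6) that

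$$m\ge cp^4,\qquad m/p^2\ge c\sqrt m,\qquad m/(p^2\log2p)\ge c\,h(1).\tag{8}$$

**Fourier decay.** Put

$$D(\tau)=-\operatorname{Re}G(\theta+i\tau)=\int_0^1(1-\cos\tau u)\,e^{\theta u}h(u)\frac{du}u.\tag{9}$$

By (7), we can fix $\delta_0\in(0,\frac16]$ such that

$$|K''(\theta+\zeta)/K''(\theta)-1|\le1/10\qquad(|\zeta|\le3\delta_0b).\tag{10}$$

For $|\tau|\ge\delta_0b$, restrict (9) to $\delta_0/2\le|\tau|u\le\delta_0$. There $u\le1/b$, so $e^{\theta u}\ge e^{-1}$, and (H) gives

$$D(\tau)\ge c\,h(1/b)\,(|\tau|/b)^{\beta_1}\qquad(|\tau|\ge\delta_0b).\tag{11}$$

For $\theta\ge1$ we can instead restrict (9) to $I=[1-1/\theta,1]$. There $e^{\theta u}h(u)/u\ge c\,h(1)e^\theta$. For any interval $I$,

$$\int_I(1-\cos\tau u)\,du\ge|I|-\frac{2|\sin(\tau|I|/2)|}{|\tau|}\ge c|I|\min(1,\tau^2|I|^2).$$

Therefore

$$D(\tau)\ge cm\min(1,\tau^2/\theta^2)\qquad(\theta\ge1).\tag{12}$$

**Part (a).** Fourier inversion for the tilted density $e^{\theta y-K(\theta)}f(y)$ gives

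$$F=\sqrt{\frac{K''(\theta)}{2\pi}}\int_{\mathbb R}e^{G(\theta+i\tau)}d\tau.\tag{13}$$

By (10), Lemma 6 applies to $\Phi(\zeta)=G(\theta+\zeta)$ with $\delta=\delta_0b$ and $q^2=\delta_0^2m$. It gives $A\ge cm$. Lemma 5 and (6) give $A\le Cm$. The range $|\tau|\le\delta_0b$ contributes $E_N+O(T_N+e^{-cm})$ to (13).

If $\theta\le1$, then by (6) and (11) the remaining range contributes at most

$$\sqrt m\int_{|s|\ge\delta_0}e^{-cm|s|^{\beta_1}}ds\le Ce^{-c'm}.$$

If $\theta\ge1$, averaging (11) and (12) bounds it by

$$\sqrt m\,e^{-cm/\theta^2}\int_{\mathbb R}e^{-c|\tau|^{\beta_1}}d\tau\le Ce^{-c'm/\theta^2},$$

where (8) absorbs the factor $\sqrt m$. This proves (a).

**Parts (b) and (c).** If $N\le(e-\eta)A$, then Lemma 5 and (2) give

$$|E_N-1|\le C\sum_{1\le n<N}n^3\Big(\frac n{eA}\Big)^n\le\frac CA\sum_{n\ge1}n^4(1-\eta/e)^{n-1}=\frac{C_\eta}A.\tag{14}$$

By (2), $T_N\le(CN/m)^N$. Also $e^{-y}\le(N/y)^N$ for all $y>0$. Together with (a) and (14), these prove (c).

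For (b) with $N=1$, note that $E_1=1$, and that $e^{-cm/p^2}\le C/m\le CT_1$ by (8).

Now let $N\le N_0=c_0m/(p^2\log2p)$, with $c_0$ small. By (2) there is $C_1$ with $T_N\ge\exp(-N\log(C_1m/N))$. The function $N\log(C_1m/N)$ increases on $(0,N_0]$, and at $N_0$ it is at most $Cc_0\log(1/c_0)\,m/p^2$. So for small $c_0$, the exponential term in (a) is at most $CT_N$. For small $c_0$ we also have $N\le A$ and $A$ large, so $E_N\ge\frac12$ by (14). ∎

## 5. Proof of Theorem 2

Write $K=t\kappa$, where $\kappa(z)=\int_0^1(e^{zu}-1)u^{-1-\alpha}du$. For $|z|\ge1$,

$$\kappa(z)=\frac{e^z}z\big(1+O(1/|z|)\big)+O(|z|^\alpha).\tag{15}$$

If $\operatorname{Re}z\le0$, this follows from $|e^{zu}-1|\le\min(2,|z|u)$. If $\operatorname{Re}z>0$, then $\kappa(z)=\int_{1/|z|}^1e^{zu}u^{-1-\alpha}du+O(|z|^\alpha)$. Integrate by parts twice, and bound the last integrand by $|e^{zu}|u^{-3-\alpha}\le eu^{-3-\alpha}+C|e^z|$.

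### Part (a)

Suppose that $G(z)$ stays bounded along a sequence $z\to\infty$. By (15), $e^z/z^2\to\kappa'(\theta)>0$. Hence $\operatorname{Re}z=2\log|z|+O(1)$, so $z^2/|z|^2\to-1$ and $e^{i\operatorname{Im}z}\to-1$.

An unbounded connected set on which $G$ is bounded would therefore have unbounded imaginary part, yet avoid the lines $\operatorname{Im}z=2\pi n$ for all large $|n|$. This is impossible. Since $|G(\theta+Z)|<A$, the map $Z$ is bounded on its disc of convergence.

At a boundary point $w$, the cluster set of $\theta+Z$ is connected and lies in the discrete set $\{G=w^2/2\}$. So $Z$ extends continuously to the closed disc.

If $G'(\theta+Z(w))\ne0$, then $Z$ is analytic at $w$ by the inverse function theorem. If $G'(\theta+Z(w))=0$, it is not, because $G'(\theta+Z)Z'=w\ne0$. Thus the singularities on the circle form a finite nonempty set $w_1,\dots,w_Q$. The points $\zeta_j=\theta+Z(w_j)$ satisfy $K'(\zeta_j)=x$ and $|G(\zeta_j)|=A$. They are nonreal, since $\zeta_j\ne\theta$ and $K'$ is strictly increasing on $\mathbb R$.

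### Part (b)

*Step 1: the exceptional set.* Call $\theta$ *generic* if all zeros of $G'$ are simple and $G$ takes distinct values at distinct zeros of $G'$.

Put $\mu=\kappa'(\theta)$, an injective function of $\theta$. The first condition fails only if $\mu$ lies in the countable set $\kappa'(\{\kappa''=0\})$. If only the second fails, there are $z\ne z'$ with $\kappa''(z)\kappa''(z')\ne0$ and

$$\kappa'(z)-\mu=0,\qquad\kappa'(z')-\mu=0,\qquad\kappa(z)-\kappa(z')-\mu(z-z')=0.$$

At such a solution, the Jacobian determinant in $(z,z',\mu)$ is $-\kappa''(z)\kappa''(z')(z-z')\ne0$. These solutions are therefore isolated in $\mathbb C^3$, and hence countable. So all but countably many $\theta$ are generic. Fix a generic $\theta$.

*Step 2: no cancellation.* The numbers $\omega_j=-2A/w_j^2=-A/G(\zeta_j)$ have modulus one. They are nonreal, since $G(\bar\zeta_j)\ne G(\zeta_j)$.

They are also distinct. Otherwise $w_i=-w_j$ for some $i,j$, and genericity gives $\zeta_i=\zeta_j$. Then $\theta+Z$ maps the diameter $[-w_j,w_j]$ onto a Jordan curve on which the harmonic function $\operatorname{Im}(G/w_j^2)$ vanishes. By the maximum principle, $G$ would be constant.

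*Step 3: late terms.* Since $\zeta_j$ is a simple zero of $G'$, near $w_j$ the map $Z$ is a convergent power series in $(1-w/w_j)^{1/2}$ with nonzero linear coefficient. We use Darboux's method for finitely many algebraic singularities [FS, Theorem VI.5]. It says that a singularity of $g$ with leading term $(1-w/w_j)^{-1/2}$ contributes $w_j^{-n}(\pi n)^{-1/2}(1+o(1))$ to $g_n$, and that these contributions add. With (3), this gives constants $c_j\ne0$ such that

$$\chi_n:=\frac{a_nA^n}{\Gamma(n)}=\sum_{j=1}^Qc_j\omega_j^n+o(1).\tag{16}$$

Any real sequence of this form is bounded, has Cesàro mean $0$, and has Cesàro mean square $\sum|c_j|^2>0$. So it does not tend to $0$, and it is negative infinitely often. This proves the first assertion.

*Step 4: zeros of $E_N$.* The numbers $\chi_n$ do not depend on $t$. Fix $\epsilon$ with $1/(e+\eta)<\epsilon<1/e$. Given a large $n$, choose $t=t_n$ so that $A=\epsilon n$, and put $u_l=\Gamma(l)(\epsilon n)^{-l}$. Then

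$$\frac{E_{n+1}}{u_n}=\frac1{u_n}+\sum_{l=0}^{n-1}\chi_{n-l}\frac{u_{n-l}}{u_n},\qquad \frac{u_{n-l}}{u_n}=\frac{(\epsilon n)^l}{(n-1)\cdots(n-l)}\le\Big(\frac{e\epsilon n}{n-1}\Big)^l.$$

The inequality uses $(n-1)\cdots(n-l)\ge((n-1)!)^{l/(n-1)}\ge((n-1)/e)^l$.

As $n\to\infty$, we have $u_n\to\infty$, and $u_{n-l}/u_n\to\epsilon^l$ for each fixed $l$. By dominated convergence,

$$\frac{E_{n+1}}{u_n}=\sum_{j=1}^Q\frac{c_j}{1-\epsilon/\omega_j}\,\omega_j^n+o(1).$$

This is again a real sequence of the form (16), so it is negative for infinitely many $n$. For fixed $n$, $E_{n+1}\to1$ as $t\to\infty$. So for these $n$, $E_{n+1}$ vanishes at some $t>t_n$. There $A>\epsilon n$, which gives $n+1\le(e+\eta)A$ when $n$ is large.

It remains to check that $F>0$. Differentiating $\mathbf Ee^{zX}$ gives $yf(y)=t\int_0^1f(y-u)u^{-\alpha}du$. If $f(x)=0$, iterating this identity shows that $f=0$ on $(-\infty,x]$. This is impossible, because $x$ is the mean of the tilted density.

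### Part (c)

Put $\varphi_\theta(\zeta)=G(\theta+b\zeta)/m$. Let $Z_\theta(w)=w+\cdots$ solve $\varphi_\theta(Z_\theta(w))=w^2/2$. It is univalent on $|w|^2<2A/m$.

We have $\varphi_\theta''(\zeta)=K''(\theta+b\zeta)/K''(\theta)$. From the integral for $K''$, it follows that $\varphi_\theta\to\varphi_\pm$ locally uniformly on $\Omega_\pm$ as $\theta\to\pm\infty$, where

$$\varphi_+=e^\zeta-1-\zeta,\quad\Omega_+=\mathbb C;\qquad \varphi_-=\frac{1-\alpha\zeta-(1-\zeta)^\alpha}{\alpha(1-\alpha)},\quad\Omega_-=\{\operatorname{Re}\zeta<1\}.$$

Let $Z_\pm$ be the corresponding inverse series.

*Claim: $Z_\pm$ maps the disc $|w|^2<2L_\pm$, but no larger disc, analytically into $\Omega_\pm$.*

For $Z_+$, this is the classical fact that the inverse series for $e^\zeta-1-\zeta=w^2/2$ has radius of convergence $2\sqrt\pi$; see [T].

For $Z_-$, write

$$\varphi_-(\zeta)/\zeta^2=\int_0^1(1-v)(1-v\zeta)^{\alpha-2}dv.$$

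For $\zeta\in\overline\Omega_-$ the integrand lies in a sector of angle less than $\pi$, so the integral is nonzero. Hence $\zeta\sqrt{2\varphi_-/\zeta^2}$ is analytic in $\Omega_-$ and has a single simple zero. It tends to infinity at infinity, and its minimum modulus on $\partial\Omega_-$ is $\sqrt{2L_-}$. By Rouché's theorem it has an inverse on $|w|^2<2L_-$.

Suppose $Z_-$ mapped a closed disc $|w|^2\le2L$, with $L>L_-$, analytically into $\Omega_-$. Let $U$ be the image of its interior. Then $|\varphi_-|=L$ on $\partial U$. By the minimum modulus principle, the minimum of $|\varphi_-|$ on $\overline\Omega_-\setminus U$ is attained on $\partial\Omega_-$.

However, $|\varphi_-|$ strictly decreases inwards from every point of $\partial\Omega_-$. At $\zeta=1$ this holds because $\varphi_-$ increases on $[0,1]$. At $\zeta=1\pm is$ with $s>0$, direct differentiation shows that the inward derivative of $|\varphi_-|^2$ is

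$$\frac2{\alpha(1-\alpha)}\Big(1-s^{\alpha-1}\sin\frac{\pi\alpha}2-s^\alpha\cos\frac{\pi\alpha}2\Big).$$

This is negative. Indeed $\sin\frac{\pi\alpha}2>\alpha$ and $\cos\frac{\pi\alpha}2>1-\alpha$, while $\alpha s^{\alpha-1}+(1-\alpha)s^\alpha\ge1$ by the AM–GM inequality. This contradiction proves the claim.

*Lower limit.* As in Lemma 5, $Z_\pm$ is univalent. Let $L<L_\pm$. On a neighbourhood of the closed Jordan domain $Z_\pm(\{|w|^2\le2L\})$, the function $\varphi_\pm/\zeta^2$ has no zeros. So $\zeta\sqrt{2\varphi_\theta/\zeta^2}$ converges uniformly to $Z_\pm^{-1}$ on that domain. Rouché's theorem gives $\liminf A/m\ge L$.

*Upper limit.* The ratio $A/m$ is bounded. Suppose $A/m\to L>L_\pm$ along a sequence. Normalised univalent functions form a normal family, so a subsequence of the $Z_\theta$ converges on $|w|^2<2L$ to a continuation of $Z_\pm$. For the plus sign, this already contradicts the claim.

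For the minus sign, Hurwitz's theorem shows that each point $\zeta$ of the image eventually lies in the image of $Z_\theta$. Hence $|\varphi_\theta(\zeta)|\le A/m$. But by (15), $|\varphi_\theta(\zeta)|\to\infty$ when $\operatorname{Re}\zeta>1$. The image is open, so it lies in $\Omega_-$. This again contradicts the claim. ∎

## 6. Proof of Theorem 3

Here $m=K''(\theta)$, and we enlarge $\theta_0$ as needed.

**The saddles.** On $|z-\theta|\le\theta/2$, integration by parts over $[\frac12,1]$ gives

$$K^{(l)}(z)=\frac{te^z}z\Big(1+\frac{1+\alpha-l}z+O(\theta^{-2})\Big),\qquad l=0,1,2.\tag{17}$$

The integral over $(0,\frac12)$ is $O(t\theta|e^{z/2}|)$ and is absorbed in the error.

Put $Y=K/K'$. Then $Y=1+1/z+O(\theta^{-2})$. Cauchy's estimate gives $Y'=-z^{-2}+O(\theta^{-3})$ on $|z-\theta|\le\theta/3$.

For real $s$ with $|s|\le\theta/4$, solve

$$z'(s)=i\,K'(z(s))/K''(z(s)),\qquad z(0)=\theta.$$

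By (17), $z'(s)=i+O(1/\theta)$, so the solution stays in $|z-\theta|\le\theta/3$. It satisfies $K'(z(s))=xe^{is}$. Hence $z_j=z(2\pi j)$ solves $K'(z)=x$. Also $z_{-j}=\bar z_j$ and $z_{j+1}-z_j=2\pi i+O(1/\theta)$.

Let $H(s)=Y(z(s))-Y(\theta)-(z(s)-\theta)$, so that $G(z_j)=xH(2\pi j)$. Since $Y'-1=-YK''/K'$,

$$H'(s)=-iY(z(s)),\qquad H''(s)=\frac{Y'K'}{K''}(z(s))=-\theta^{-2}\Big(1+O\Big(\frac{1+|s|}\theta\Big)\Big).$$

By (17), both $x$ and $K(\theta)$ equal $m(1+O(1/\theta))$. Taylor's formula gives

$$G(z_j)=-2\pi ijK(\theta)-\frac{2\pi^2j^2m}{\theta^2}\big(1+O(|j|/\theta)\big).\tag{18}$$

This proves the formulas for $B$ and $\Psi$. Choose $\epsilon_0\le1/(8\pi)$ so small that, for $|j|\le J$,

$$\operatorname{Re}G(z_j)\le-\pi^2j^2m/\theta^2,\qquad|z_j-\theta-2\pi ij|\le1.\tag{19}$$

For $|\zeta|\le8$, (17) and $K'(z_j)=x$ give $K''(z_j+\zeta)=me^\zeta(1+O(1/\theta))$. Therefore

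$$\Phi_j(\zeta):=G(z_j+\zeta)-G(z_j)=m\big(e^\zeta-1-\zeta+O(1/\theta)\big).\tag{20}$$

**The contour.** Put $\delta=1/60$. Deform a bounded part of the line $\operatorname{Re}z=\theta$ in (13), so that the contour consists of:

1. the vertical segments $[z_j-i\delta,z_j+i\delta]$, for $|j|\le J$;
2. the segments $[z_j+i\delta,z_{j+1}-i\delta]$, for $-J\le j<J$;
3. the segment $[z_J+i\delta,z_J+i\pi]$, the horizontal segment from its end to $\operatorname{Re}z=\theta$, and the mirror images of these two;
4. the two remaining half-lines of $\operatorname{Re}z=\theta$.

Points on pieces of type 2, and on the vertical pieces of type 3, have the form $z_j+i\tau+O(1/\theta)$ with $\delta\le|\tau|\le2\pi-\delta$. By (19) and (20), there

$$\operatorname{Re}G\le m(\cos\tau-1+O(1/\theta))\le-cm.$$

On the horizontal pieces, $\zeta=v\pm i\pi$ with $|v|\le1$. So $\operatorname{Re}(e^\zeta-1-\zeta)\le-e^{-1}$, and again $\operatorname{Re}G\le-cm$.

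On the half-lines $|\tau|\ge c\theta$, so $D(\tau)\ge c(m+|\tau|^\alpha)$ by (11) and (12). Hence the pieces of types 2–4 contribute $O(\theta\sqrt m\,e^{-cm})$ to $F$. By (8), this is $O(e^{-c'm})$.

Lemma 6 applies to each $\Phi_j$, with $q^2\asymp m$. Write $T_N^{(j)}$ for the corresponding value of $T_N$. Then $T_N^{(0)}=T_N$ and $T_N^{(j)}\le(CN/m)^N$. For any choice of orders $N_j\ge1$ we obtain

$$F=\sum_{|j|\le J}e^{G(z_j)}\sqrt{\frac m{K''(z_j)}}\Big(E_{N_j}(z_j)+O\big(T^{(j)}_{N_j}\big)\Big)+O(e^{-cm}).\tag{21}$$

Here the square roots are principal and equal $1+O(1/\theta)$. We have also used $\sum_j|e^{G(z_j)}|\le C$, which follows from (19) and (8).

**Part (a).** Take $N_j=N$ for all $j$ in (21), and use $e^{-cm}\le(N/(cm))^N$.

**Part (b).** Take $N_0=N$, and $N_j=1$ for $j\ne0$. The terms $j=\pm1$ sum to $2e^{-B}(\cos\Psi+O(1/\theta))$. By (19), the terms with $|j|\ge2$ sum to $O(e^{-4\pi^2m/\theta^2})$. By (8), both this sum and $e^{-cm}$ are $O(e^{-B}/\theta)$.

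**Part (c).** Fix $C_*>0$ and $\lambda>0$. The function $N\mapsto(C_*N/m)^N$ decreases for $N\le m/(eC_*)$. At $N=\lambda k_*/2$ we have $\log(m/(C_*N))=(2+o(1))\log\theta$. Hence

$$(C_*N/m)^N=e^{-(\lambda+o(1))B}\qquad(N=\lambda k_*/2,\ \theta\to\infty),\tag{22}$$

uniformly in $t\ge1$.

Let $k\le(1-\eta)k_*$. By (2) and (22), $T_N\ge e^{-B}$ for large $\theta$. Part (b) and (14) then give $|\varepsilon_k|\le CT_N$, which implies (J).

Conversely, given $C_2,C_3$, choose $C_*$ so large that $T_N$ and the right side of (J) are both at most $m(C_*N/m)^N$. Choose $c_*$ so small that, for large $\theta$, $k\le c_*m$ implies $N\le\min(A,\,m/(eC_*))$. By (8), $\log m=o(B)$. So by (22), both $T_N$ and the right side of (J) are $o(e^{-B})$, uniformly for $(1+\eta)k_*\le k\le c_*m$.

If $|\cos\Psi|\ge\frac12$, part (b) and (14) now give $|\varepsilon_k|\ge(1-o(1))e^{-B}$. Hence (J) fails. ∎

## 7. Proof of Theorem 4

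On the region $\Lambda(r_\ell)>\nu\ell$ we have $t>\alpha\nu\ell$. By (8), $m/p^2\ge c\ell$ for every $\theta$. For small $\epsilon$ and large $\ell$, Theorem 1(a) and (14) give $|F-E_N|\le Ce^{-c\ell}$ and $F\ge\frac12$. So on this region

$$|\pi_s-\hat\pi_s|\le Ce^{-c\ell}\pi_s.$$

It remains to bound $\mathbf P(\mathcal N\ge\ell\mid S=s)$, where $\mathcal N$ is the number of points in the centred ball with mean count $\nu\ell$. Járai deduces such a bound from a coupling [J, Proposition 1]. We give a direct proof.

Weighting the law of the process by $\nu^{-\mathcal N}e^{-(1-\nu)\ell}$ multiplies the intensity in that ball by $1/\nu$. Let $f_1$ be the density of the total signal under the new law. By Markov's inequality, for almost every $s$,

$$\mathbf P(\mathcal N\ge\ell\mid S=s)\le(\nu e^{1-\nu})^\ell\,\frac{f_1(s)}{f_S(s)}.\tag{23}$$

Since $\nu e^{1-\nu}<1$, it suffices to prove $f_1\le Cf_S$ uniformly in $\ell$. The resulting bound extends to every $s$ by Fatou's lemma, because $\pi_s$ is continuous in $s$.

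By superposition, $f_1(s)=\mathbf Ef_S(s-S')$ for a random variable $S'\ge0$. The positive stable density $f_S$ is continuous, positive on $(0,\infty)$ and unimodal, and $f_S(s)\sim cs^{-1-\alpha}$ as $s\to\infty$ [Z, Chapter 2]. Hence $f_1\le\max f_S$ everywhere, and $f_1\le f_S$ to the left of the mode of $f_S$.

The Lévy density $n_1$ of the new law satisfies $n_1(u)\le Cu^{-1-\alpha}$. Differentiating the Laplace transform gives

$$sf_1(s)=\int_0^sf_1(s-u)\,u\,n_1(u)\,du.$$

Splitting the integral at $u=s/2$ yields

$$f_1(s)\le Cs^{-1-\alpha}+Cs^{-\alpha}\sup_{[s/2,\,s]}f_1.$$

Starting from $f_1\le C$, induction on $j$ gives $f_1(s)\le C_j(1+s)^{-\min(j\alpha,\,1+\alpha)}$. After finitely many steps we reach $f_1(s)\le C(1+s)^{-1-\alpha}$. So $f_1\le Cf_S$ also to the right of the mode, and (23) completes the proof. ∎
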